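\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\begin{center}\bf #1\end{center}\nopagebreak}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par}
\newcommand{\K}{{\bf k}}
\newcommand{\ch}{\operatorname{char}}
\begin{document}

\begin{center}
{\large\bf AN EXISTENCE CRITERION FOR QUANTUM OPERATIONS\\ OF ARBITRARY DEGREE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it For every multidegree, every field, and all values of the parameters, we
decide whether a nonzero quantum operation exists. The arithmetic condition
known from the multilinear case is necessary and sufficient, except in the
degrees $(n)$, $(1,n)$, $(2,n)$, $(3,3)$, $(3,4)$, $(3,6)$, and $(4,4)$. In each
of these degrees all parameters admitting an operation are listed. No assumption
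is made about operations of lower degree.}

\head{INTRODUCTION}

A quantum operation is a noncommutative polynomial which turns skew primitive
semi-invariants of a Hopf algebra into skew primitive elements. Skew commutators
and the left sides of the quantum Serre relations are the familiar examples.
Whether an operation of a given degree exists depends on a matrix of parameters
$p_{ij}$ attached to the variables.

Kharchenko [1, Thm.~7.5] showed that a multilinear operation exists if and only
if $\prod_{i\ne j}p_{ij}=1$ and certain polynomials are linearly dependent. In
[2] he proved that the second requirement follows from the first, and in [3] he
bounded the dimension of the space of such operations. When variables repeat,
[1] settles the degrees $(n)$ and $(1,n)$. Linearization does not settle the
other degrees, since identifying variables may annihilate an operation.

The parameters at which relations first appear in a Nichols algebra of diagonal
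type were studied by Fr\o nsdal and Galindo [4] and determined by Heckenberger
and Zheng [5]. The latter paper is the closest to ours. It attaches a polynomial
$F_m$ to each degree $m$, and the exceptional degrees named above come from its
list. Its results decide existence in degree $m$ when there are no operations of
lower degree. Specialization then shows that $F_m=0$ is always sufficient if $m$
involves at least two variables (Prop.~2.3). This condition is not necessary,
because operations of lower degree can produce further ones.

Here the problem is solved in full (Thm.~1.1). The main tool is a nonexistence
theorem: there is no operation of degree $m$ if a real weight separates $m$ from
all degrees $l\le m$ with $F_l=0$ (Thm.~3.5). Its proof uses the description of
primitive elements by the homology of configuration spaces [6, 7], and Morse
theory in the manner of Aomoto [8]. Related vanishing theorems for complex local
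systems on arrangement complements are due to Cohen, Dimca, and Orlik [9] and to
Xie [10]. Our problem requires repeated variables, any characteristic, and the
condition $F_l=0$ in place of the weaker condition of trivial local monodromy.
Operations are constructed in Sec.~4, and the exceptional degrees are treated in
Secs.~5 and 6. We decide existence only; the dimension of the space of
operations is not determined here.

\head{1. BASIC NOTIONS AND THE CRITERION}

Let $\K$ be a field, let $x_1,\dots,x_t$ be quantum variables in the sense of
[1], and put $p_{ij}=\chi^{x_i}(g_{x_j})\in\K^*$. Give the free algebra
$T=\K\langle x_1,\dots,x_t\rangle$ the multiplicative coproduct $\Delta$ for
which the $x_i$ are primitive, where multiplication in $T\otimes T$ obeys
\[
(1\otimes x_i)(x_j\otimes1)=p_{ij}\,x_j\otimes x_i .
\]
By [1, formula (9)], with the tensor factors interchanged, a homogeneous
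polynomial is a quantum operation exactly when it is primitive in $T$.
Substituting operations for variables of the same type in an operation gives an
operation.

A {\it degree} is a vector $m=(m_1,\dots,m_t)$ of nonnegative integers with
$|m|=\sum m_i\ge2$. We write $l\le m$ for the componentwise order, and $l<m$ if
also $l\ne m$. Variables which do not occur in $m$ are ignored. Put
\[
\theta_m=\prod_i p_{ii}^{m_i(m_i-1)}\prod_{i\ne j}p_{ij}^{m_im_j}.
\]
For one or two variables we use the notation
\[
x=x_1,\quad y=x_2,\quad a=p_{11},\quad b=p_{22},\quad r=p_{12}p_{21}.
\]
The word ``order'' applied to a scalar means multiplicative order.

\stat{THEOREM 1.1.} {\it A nonzero quantum operation of degree $m$ exists if and
only if $\theta_m=1$, except in the following cases, listed up to renumbering of
the variables. In each of them, it exists if and only if one of the conditions
after the colon holds.
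\begin{enumerate}
\item[\rm I.] $m=(n)$: $a$ has finite order $d$ and $n=d\ell^e$ with $e\ge0$,
where $\ell=\ch\K$, or $\ell=1$ in characteristic zero.

\item[\rm II.] $m=(1,n)$: $rb^{n-1}=1$; or $b$ has order $d>1$, $d\mid n$, and
$r^d=1$.

\item[\rm III.] $m=(2,n)$, $n\ge2$, $\ch\K\ne2$, and $a(-r)^nb^{n(n-1)/2}=1$:

$rb^\lambda=1$ for an integer $\lambda$ with $(n-1)/2\le\lambda\le n-1$;

or $b$ has order $d$ with $2\le d\le n$, and $r^d=1$.

\item[\rm IV.] $m=(3,3)$, $\ch\K\ne3$, and $a^2r^3b^2=1$:

$ar=1$; \ $br=1$; \ $a=b$;

or $r=ab=1$ and $a$ has order $3$.

\item[\rm V.] $m=(3,4)$, and $\zeta=ar^2b^2$ has order $6$:

$rb^2\in\{1,\zeta,-\zeta\}$; \ $b=-\zeta$; \ $\zeta rb=1$;

or $b=\zeta^2$ and $r^3=1$; or $b^2=-1$ and $r=1$.

\item[\rm VI.] $m=(3,6)$, $\ch\K\ne2,3$, and $ar^3b^5=-1$:

$rb^2=1$; \ $rb^3=1$; \ $rb^4=1$; \ $b^2=-1$; \ $r^2b^5=-1$; \ $r^3b^{10}=1$;

or $b$ has order $5$ and $rb=1$; or $b$ has order $6$ and $r=1$.

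\item[\rm VII.] $m=(4,4)$, $\ch\K\ne2$, and $a^3r^4b^3=1$:

$ar=1$; \ $br=1$; \ $a^2r=1$; \ $b^2r=1$; \ $(a^2r^2b)^2=1$; \ $(a^2r^2b)^3=1$;

or $r=ab=1$ and $a^2=-1$; or $r^2=-1$, $ab=1$, and $a$ has order $3$.
\end{enumerate}}

For $m=(1,\dots,1)$ this is the theorem of [2]. Cases I and II are Theorems 5.1
and 6.1 of [1]. The rest of the article proves the other assertions.

\head{2. RESONANT DEGREES}

Let $R=\mathbb Z[p_{ij}^{\pm1}]$, the $p_{ij}$ being regarded as indeterminates.
A choice of parameters is a homomorphism from $R$ to a field. An operation of
degree $m$ exists exactly when the columns of a certain matrix over $R$ become
linearly dependent. Hence existence is unaffected by field extensions and is
preserved by specialization.

Write $\theta_m=Q_m^N$, where $N>0$ and the monomial $Q_m$ is not a proper
power. Following [5, Def.~2.3], put $F_m=1-\theta_m$, except for the degrees
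below and those obtained from them by renumbering. In the table $Q=Q_m$.
\[
\begin{array}{c|c|c}
m&Q_m&F_m\\ \hline
(n)&a&1+Q+\dots+Q^{n-1}\\
(1,n)&rb^{n-1}&1-Q\\
(2,n)&ar^nb^{n(n-1)/2}&1+(-1)^nQ\\
(3,3)&a^2r^3b^2&1+Q+Q^2\\
(3,4)&ar^2b^2&(1-Q^2)(1+Q+Q^2)\\
(3,6)&ar^3b^5&(1-Q)(1+Q^2+Q^4)\\
(4,4)&a^3r^4b^3&(1+Q)(1+Q^2)
\end{array}
\]
Always $F_m$ divides $1-\theta_m$. We call $m$ {\it resonant} if $F_m=0$ in $\K$.
In the last five rows $N=2,3,6,6,4$, respectively. It follows that, outside
cases I and II, the hypotheses of cases III--VII describe precisely the
situations where $\theta_m=1$ but $m$ is not resonant.

Let $\Omega$ be the quantum symmetrizer. It is a homogeneous coalgebra map from
$T$ to the tensor coalgebra with deconcatenation, and its kernel is the ideal of
relations of the Nichols algebra. We use the following result.

\stat{THEOREM 2.1} (Heckenberger and Zheng [5, Prop.~4.2]). {\it Over any field,
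if $m$ is resonant then $\Omega$ has a nonzero kernel in degree $m$. If no
$l\le m$ is resonant, then $\Omega$ is bijective in degree $m$.}

\medskip
The monomial $Q_m$ is part of a basis of the group of Laurent monomials. So the
prime factors of $1-\theta_m$ in $R$ are the elements $\Phi_d(Q_m)$, $d\mid N$,
where $\Phi_d$ is the cyclotomic polynomial. The next lemma is essentially
[5, Lemma~2.9].

\stat{LEMMA 2.2.} {\it Suppose that $m$ involves at least two variables and that
$l<m$ is a degree. Then the exponent vectors of $\theta_l$ and $\theta_m$ are not
proportional. Consequently, $\theta_l\ne1$ in the fraction field of
$R/(\Phi_d(Q_m))$.}

\pf The sum of the exponents of $p_{i1},\dots,p_{it}$ in $\theta_l$ is
$l_i(|l|-1)$. Proportionality therefore gives $l=cm$ for some $c>0$. The
exponent of an off-diagonal $p_{ij}$ shows that the factor of proportionality is
$c^2$. Thus $c(c|m|-1)=c^2(|m|-1)$, whence $c=1$, a contradiction. Finally, only
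powers of $Q_m$ can be equal to $1$ among the monomials in the given field. \eop

\stat{Proposition 2.3.} {\it If $m$ is resonant and involves at least two
variables, then a nonzero operation of degree $m$ exists.}

\pf Some prime factor $\Phi_d(Q_m)$ of $F_m$ vanishes in $\K$. By
specialization, it suffices to work over the fraction field of
$R/(\Phi_d(Q_m))$. There $m$ is resonant and, by Lemma 2.2, no $l<m$ is. By
Theorem 2.1, $\Omega(f)=0$ for some $f\ne0$ of degree $m$, while $\Omega$ is
injective in lower degrees. Since $\Omega\otimes\Omega$ annihilates
$\Delta f-f\otimes1-1\otimes f$, the element $f$ is primitive. \eop

\head{3. CONFIGURATION SPACES AND WEIGHTS}

Put $n=|m|$. Let $C_m$ be the space of configurations of $n$ distinct points of
$\mathbb C$, of which $m_i$ have colour $i$, points of one colour being
unordered. Let $L$ be the rank one local system on $C_m$ with monodromy $-p_{ii}$
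along a half-turn of two points of colour $i$, and $p_{ij}p_{ji}$ along a full
turn of two points of colours $i\ne j$.

By [6, Thm.~1.2] (see also [7]), $H_{n-j}(C_m;L)$ is the part of degree $m$ in
the $j$th cohomology group of the cobar complex
\begin{equation}\label{cobar}
T_+\longrightarrow T_+\otimes T_+\longrightarrow T_+\otimes T_+\otimes T_+
\longrightarrow\cdots ,
\end{equation}
where $T_+$ is the augmentation ideal and $T_+^{\otimes j}$ has position $j$. In
[6] this is stated over any field for the braid group $B_n$ acting on the whole
$n$th tensor power. Our form follows by separating multidegrees and applying
Shapiro's lemma. Complex conjugation exchanges $L$ and its dual, so conventions
about duals are immaterial. We call $m$ {\it acyclic} if $H_*(C_m;L)=0$.

\stat{LEMMA 3.1.} {\it {\rm(a)} There is no nonzero operation in an acyclic
degree. {\rm(b)} If $\theta_m\ne1$, then $m$ is acyclic. {\rm(c)} If no $l\le m$
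is resonant, then $m$ is acyclic.}

\pf (a) The operations form the first cohomology group of (\ref{cobar}).

(b) Rotation through the angles from $0$ to $2\pi$ is a homotopy from the
identity to itself, with monodromy $\theta_m$ along its tracks. Hence
$\theta_m-1$ annihilates homology. The same argument applies to any
rotation-invariant pair of spaces below.

(c) By Theorem 2.1, in degrees $\le m$ the coalgebra $T$ is isomorphic to the
tensor coalgebra. The cobar complex of the latter is exact in all degrees with
$|m|\ge2$. \eop

\medskip
Lemma 3.1 and Proposition 2.3 prove Theorem 1.1 outside cases I--VII.

A {\it weight} is a homomorphism $w$ from the group of Laurent monomials in the
indeterminates $p_{ij}$ to the additive group $\mathbb R$. Put
$w(l)=w(\theta_l)$; this number has the same sign as $w(Q_l)$.

In Lemmas 3.2--3.4, the degree $m$ involves at least two variables, and $w$ is
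{\it adapted} to $m$. This means that $w(m)=0$ and $w(l)\ne0$ for all degrees
$l<m$. By Lemma 2.2, any weight with $w(m)=0$ becomes adapted after an
arbitrarily small change.

Colour the set $\{1,\dots,n\}$ according to $m$, and let $\Sigma$ be the group of
permutations preserving colours. Let $X$ be the Fulton--MacPherson
compactification of the space of $n$ distinct labelled points of $\mathbb C$,
taken modulo translations and positive dilations. We recall its standard
properties [11, 12].
\begin{itemize}
\item $X$ is a compact manifold with corners of dimension $2n-3$. Its faces
$X_S$ correspond to subsets $S$ with $2\le|S|<n$. Faces intersect exactly when
their subsets are pairwise nested or disjoint.
\item For disjoint $S_1,\dots,S_h$, the intersection of the faces is
$X(S_1)\times\dots\times X(S_h)\times X'$. Here $X(S_i)$ is the same
compactification for the set $S_i$, and $X'$ is the one for the set obtained by
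shrinking each $S_i$ to a point.
\item $\Sigma$ acts freely, and $Y=Y(m)=X/\Sigma$ is homotopy equivalent to
$C_m$.
\item Rotations act freely on $X$, and $Z=X/S^1$ is the real oriented blow-up of
$\overline M_{0,n+1}$ along its boundary divisors $D_S$.
\end{itemize}
Write $w(S)$ for the weight of the degree of $S$, and call $S$ negative or
positive according to its sign. Let $X_-$ and $X_+$ be the unions of the negative
and of the positive faces. Their images are denoted by $Y_\pm$ and $Z_\pm$.

\stat{LEMMA 3.2.} {\it The groups $H_j(Y,Y_-;L)$ vanish for $j\ne n-2,\,n-1$, and
the two remaining groups have equal dimension.}

\pf For labels $\alpha<\beta$ of colours $i,j$, put
$w_{\alpha\beta}=w(p_{ij}p_{ji})$. Then $w(S)$ is the sum of the
$w_{\alpha\beta}$ over the pairs in $S$. As $w(m)=0$, the function
\[
\varphi=\sum_{\alpha<\beta}w_{\alpha\beta}\log|z_\alpha-z_\beta|
\]
is defined on $M_{0,n+1}$. On setting $z_1=0$ and $z_2=1$, this space becomes the
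complement of an essential arrangement in $\mathbb C^{n-2}$. By [13], for
exponents outside a proper algebraic subset, a product of powers of the linear
functions defining such an arrangement has finitely many critical points, all
nondegenerate. Perturb the real numbers $w_{\alpha\beta}$ individually, keeping
their sum zero and all signs of the $w(S)$, so that this holds. Since $\varphi$
is pluriharmonic, each of its critical points has index $n-2$.

Near a boundary point lying on exactly the divisors $D_{S_1},\dots,D_{S_h}$,
choose coordinates in which $u_i=0$ defines $D_{S_i}$. Then
$\varphi-\sum w(S_i)\log|u_i|$ is smooth. Let $\delta_S$ be the norm of the
canonical section of ${\cal O}(D_S)$ in a Hermitian metric. In a small
neighbourhood of the point, the vector field
\[
\xi=\sum_i\operatorname{sign}(w(S_i))\,|u_i|\,\frac{\partial}{\partial|u_i|}
\]
satisfies $\xi\varphi>0$, and $\xi\log\delta_{S_i}$ has the sign of $w(S_i)$.
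These conditions are convex. A partition of unity therefore gives a vector field
on $M_{0,n+1}$ which is gradient-like for $\varphi$ and for which
$\xi\log\delta_S$ has the sign of $w(S)$ near each $D_S$.

For small $\varepsilon$, the set defined by $\delta_S\ge\varepsilon$ for all $S$
is a copy of $Z$ containing all critical points. The field points strictly
outward on its negative faces and strictly inward on its positive faces. Thus it
is an isolating block with exit set $Z_-$. By Morse theory [14], $Z$ is obtained
from $Z_-$, up to homotopy, by attaching cells of dimension $n-2$.

Passing to the circle bundle $X\to Z$, we see that the homology and cohomology of
$(X,X_-)$ with any local coefficients vanish below degree $n-2$. The spectral
sequence of the covering $X\to Y$ gives the same for $(Y,Y_-)$. Replacing $w$ by
$-w$ gives it for $(Y,Y_+)$.

The sets $Y_-$ and $Y_+$ divide the boundary of the topological manifold $Y$ into
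two submanifolds with common boundary. By Poincar\'e--Lefschetz duality,
$H_j(Y,Y_-;L)$ is a cohomology group of $(Y,Y_+)$ in degree $2n-3-j$. So it
vanishes for $j>n-1$. Finally, $(X,X_-)$ is a pair of circle bundles, and hence
the Euler characteristic of $(Y,Y_-)$ is zero. \eop

\stat{LEMMA 3.3.} {\it If every degree $l<m$ with $w(l)<0$ is acyclic, then
$H_*(Y_-;L)=0$.}

\pf For a point of $X_-$, consider the negative subsets $S$ whose faces contain
it. The maximal ones form a family ${\cal S}=\{S_1,\dots,S_h\}$ of disjoint sets,
which we call blocks. The points with a given family form a locally closed
stratum
\begin{equation}\label{stratum}
X(S_1)\times\dots\times X(S_h)\times B_{\cal S},
\end{equation}
where $B_{\cal S}$ is $X'$ with the faces corresponding to negative subsets
removed. On the frontier of a stratum the number $\sum(|S_i|-1)$ is larger. So
this number filters $Y_-$ by closed subsets. It suffices to show that the image
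of each stratum in $Y$ has zero cohomology with compact supports and coefficients
in the dual system $L^\vee$.

The stabilizer of ${\cal S}$ in $\Sigma$ has a normal subgroup consisting of the
permutations within the blocks, and the quotient group acts freely on $X'$. The
image of (\ref{stratum}) is therefore a fibre bundle with compact fibre
$Y(l_1)\times\dots\times Y(l_h)$, where $l_i$ is the degree of $S_i$. On this
fibre $L$ is the exterior product of the corresponding local systems. If even one
$l_i$ is acyclic, the K\"unneth formula and the Leray spectral sequence give the
required vanishing. \eop

\stat{LEMMA 3.4.} {\it If $m$ is not resonant, then $H_*(Y,Y_-;L)=0$.}

\pf The system $L$ is defined over $R$, and the chains of $(Y,Y_-)$ form a finite
complex of free $R$-modules of finite rank. Let $\mathfrak p$ be the kernel of
$R\to\K$, and suppose that the homology over $\K$ is nonzero. Over
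$R_{\mathfrak p}$ the complex is homotopy equivalent to a minimal one, whose
ranks are the Betti numbers over $\K$. By Lemma 3.2, this minimal complex is a
single square matrix, of positive size, with entries in
$\mathfrak pR_{\mathfrak p}$.

By the principal ideal theorem, its determinant lies in
$\mathfrak qR_{\mathfrak p}$ for a prime $\mathfrak q\subseteq\mathfrak p$ of
height at most one. Over the fraction field $K$ of $R/\mathfrak q$, the pair
$(Y,Y_-)$ has nonzero homology. The rotation argument gives $\theta_m=1$ in $K$,
so $\mathfrak q=(\Phi_d(Q_m))$ for some $d$.

By Lemmas 2.2 and 3.1(b), all degrees $l<m$ are nonresonant and acyclic over $K$.
By Lemma 3.3, $Y_-$ has zero homology over $K$, so $m$ is not acyclic over $K$.
Lemma 3.1(c) now gives $F_m\in\mathfrak q\subseteq\mathfrak p$, contrary to the
hypothesis. \eop

\stat{THEOREM 3.5.} {\it Let $m$ be any degree. Suppose that there is a weight
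$w$ such that $w(m)\le0$ and $w(l)>0$ for every resonant $l\le m$. Then $m$ is
acyclic. In particular, there is no nonzero operation of degree $m$.}

\pf We use induction on $|m|$. The hypothesis implies that $m$ is not resonant.
If $m$ involves one variable, then $w(l)\le0$ for all $l\le m$. So none of these
degrees is resonant, and Lemma 3.1(c) applies.

Otherwise, add the same nonnegative constant to all $w(p_{ij})$ so as to make
$w(m)=0$, and perturb $w$ to an adapted weight. It remains positive on the
resonant degrees. Each $l<m$ with $w(l)<0$ satisfies the hypothesis of the
theorem, and so is acyclic by induction. Lemmas 3.3 and 3.4 give
$H_*(Y;L)=0$. \eop

\medskip
For finitely many parameter values in Sec.~6 we need a supplement.

\stat{Proposition 3.6.} {\it Let $m=(i,4)$, $i\ge1$, be nonresonant, and put
$\rho=r^ib^4$. Suppose that some weight with $w(m)=0$ is positive on all resonant
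degrees $l<m$ other than $(i,2)$. If $(1+b)(1-\rho)(1-b\rho)\ne0$, then $m$ is
acyclic.}

\pf We may assume that $w$ is adapted. By Theorem 3.5, we may also assume that
$(i,2)$ is resonant and negative. Then
$\theta_{(i,3)}=\rho\,\theta_{(i,2)}=\rho\ne1$, so $(i,3)$ is acyclic. Every
negative degree $l<m$ other than $(i,2)$ and $(i,3)$ is acyclic by Theorem 3.5.

In the proof of Lemma 3.3, it thus remains to consider the strata with a single
block, of degree $(i,2)$. Their image is $Y(i,2)\times B$, where $B$ is $Y(1,2)$
with some, possibly none, of its two boundary components removed. The local
system on $Y(1,2)$ has parameters $\rho$ and $b$ in place of $r$ and $b$. The
polynomials $F_l$, $l\le(1,2)$, take the values $1+b$, $1-\rho$, $1-b\rho$. So
$Y(1,2)$ has zero homology by Lemma 3.1(c). The boundary components are circle
bundles with fibre monodromies $-b\ne1$ and $\rho\ne1$, so they too have zero
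homology. Hence $H_c^*(B;L^\vee)=0$ and $H_*(Y_-;L)=0$. Now apply Lemma 3.4. \eop

\head{4. SUPERPOSITIONS}

From now on the variables are $x$ and $y$. All statements remain true after
exchanging $x$ with $y$ and $a$ with $b$. Recall from case I that $x^d$ is an
operation if $a$ has order $d\ge2$.

\stat{LEMMA 4.1.} {\it Suppose that a nonzero operation of degree $(i,j)$ exists,
with $i\ge1$.

{\rm(A)} If $h\ge1$ and $r^ib^{2j+h-1}=1$, then one of degree $(i,j+h)$ exists.

{\rm(B)} If $b$ has order $d\ge2$ and $r^{id}=1$, then one of degree $(i,j+d)$
exists.}

\pf Let $f$ be the given operation. For the pair $f,y$ the role of $r$ is played
by $r^ib^{2j}$. In (A), substitute $f,y$ in the operation of degree $(1,h)$ given
by case II. In (B), take the skew commutator of $f$ and $y^d$, which is an
operation since $(r^ib^{2j})^d=1$.

In both cases we have applied to $f$ a nonzero polynomial in the operators of
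left and right multiplication by $y$. The words containing $x$ span a free module
over the polynomial ring in these operators. So the result is nonzero. \eop

\stat{LEMMA 4.2.} {\it Suppose that $\theta_m=1$, that $l<m$ is resonant, and
that $2l\not\le m$. Suppose also that either $|m-l|=1$ or both coordinates of
$m-l$ are positive. Let $l$ be $(1,j)$, $(i,1)$, or $(2,3)$, or let $l=(2,2)$
and $arb\ne-1$. Then a nonzero operation of degree $m$ exists.}

\pf Order words of equal length lexicographically, with $x<y$. We first find an
operation $f$ of degree $l$ whose least word $W$ is {\it unbordered}, that is, no
nonempty proper prefix of $W$ is a suffix of $W$. For $l=(1,j)$ and $l=(i,1)$,
the iterated skew commutators of [1, Thm.~6.1] have least words $xy^j$ and
$x^iy$.

For $l=(2,2)$ or $(2,3)$, take any nonzero $f$ given by Proposition 2.3 and use
the usual argument with shuffles and Lyndon words. For nonempty words $u,v$, the
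coefficient of $u\otimes v$ in $\Delta f$ is zero. It is also the sum, over all
ways of shuffling $u$ and $v$, of the coefficient of the shuffled word in $f$
times a monomial in the $p_{ij}$. So $W$ cannot be the greatest shuffle of $u$
and $v$ if it arises in only one way. Taking for $u$ the initial power of $y$ in
$W$, and for $v$ the rest, shows that $W$ begins with $x$. The pairs
\[
(u,v)=(xy^2,x),\quad (xy^3,x),\quad (xy^2,xy)
\]
exclude $xy^2x$, $xy^3x$, and $xy^2xy$. The greatest shuffle of $xy$ with itself
is $xyxy$, and its two monomials sum to $1+arb$. So this word is excluded as
well. What remains is $x^2y^2$, $x^2y^3$, or $xyxy^2$, and these are unbordered.

Now let $z$ be a new variable of the same type as $f$. The value of $\theta$ in
the degree $(1,m-l)$, for the variables $z,x,y$, is $\theta_m/\theta_l=1$. This
degree involves three variables or equals $(1,1)$, so it is resonant. Proposition
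2.3 gives a nonzero operation $\sum c_{uv}\,uzv$, where $u,v$ are words in $x,y$.

Two occurrences of the unbordered word $W$ in one word are disjoint. Since
$2l\not\le m$, a word of degree $m$ contains at most one occurrence. The
polynomials $ufv$ therefore have distinct least words $uWv$, and the operation
$\sum c_{uv}\,ufv$ is nonzero. \eop

\medskip
Below, a resonant degree in two variables is used as a source of an operation
without further reference to Proposition 2.3. The two parts of Lemma 4.1 are
cited as (A) and (B).

In the necessity proofs we assume that an operation of degree $m$ exists, with
$m$ nonresonant, and we use only weights with $w(Q_m)=0$. By Theorem 3.5, {\it
each such weight is nonpositive on some resonant degree $l<m$}. To find the sign
of $w(l)$, we may rewrite $Q_l$ using the given value of $Q_m$ and ignore the
constant factor.

\head{5. OPERATIONS QUADRATIC IN ONE OF THE VARIABLES}

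\noindent{\bf Proof of Theorem 1.1, case III.} Put $c_j=a(-r)^jb^{j(j-1)/2}$.
Then $c_n=1$, and $(2,j)$ is resonant exactly when $c_j=-1$.

{\it Sufficiency.} If $rb^\lambda=1$ and $(n-1)/2\le\lambda\le n-1$, apply Lemma
4.2 with $l=(1,\lambda+1)$. If $b$ has order $d$, $2\le d\le n$, and $r^d=1$,
then
\[
c_n/c_{n-d}=(-1)^d\,b^{d(d-1)/2}=-1 .
\]
Thus an operation of degree $(2,n-d)$ exists; for $n=d$ it is $x^2$. Apply (B).

{\it Necessity.} The numbers $w(r)$ and $w(b)$ can be chosen freely. The weights
of $(0,j)$, of $(1,\lambda+1)$, and of $(2,j)$ with $j<n$ have, respectively, the
signs of
\[
w(b),\qquad w(r)+\lambda w(b),\qquad -w(r)-\tfrac12(n+j-1)\,w(b).
\]
The choice $w(r)=-n$, $w(b)=1$ makes the first and third expressions positive.
Hence $rb^\lambda=1$ for some $\lambda$ with $0\le\lambda\le n-1$.

The choice $w(r)=\frac12(n-1)-\frac14$, $w(b)=-1$ makes the third expression
positive, and also the second one for $\lambda<(n-1)/2$. So either the first
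condition of case III holds, or some $(0,j)$ with $j\le n$ is resonant. In the
latter event $b$ has order $d\le n$, and $r^d=1$ because $r$ is a power of $b$.
If $d\ge2$, this is the second condition. If $d=1$, then $r=b=1$ and the first
condition holds. \eop

\head{6. THE FOUR REMAINING DEGREES}

\noindent{\bf Proof of Theorem 1.1, case IV.} Put $s=(arb)^{-1}$. Then $r=s^2$
and $ab=s^{-3}$, and
\[
Q_{(1,1)}=s^2,\quad Q_{(2,2)}=s,\quad Q_{(1,2)}=br=(as)^{-1},\quad
Q_{(3,1)}=(as)^2,\quad Q_{(3,2)}=a/b .
\]

{\it Sufficiency.} If $br=1$, then $(3,1)$ is resonant and (A) applies with
$h=2$, since $r^3b^3=1$. The case $ar=1$ is symmetric. If $a=b$, then $(3,2)$ is
resonant and (A) applies with $h=1$, since $r^3b^4=1$. Under the last condition,
apply (B) to $x^3$.

{\it Necessity.} Assume that $ar\ne1$, $br\ne1$, and $a\ne b$. Then $(2,1)$,
$(1,2)$, $(3,2)$, and $(2,3)$ are nonresonant. The weight $w(a)=w(b)=3$,
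$w(s)=-2$ is positive on $(i,0)$, $(0,j)$, $(3,1)$, and $(1,3)$. So $(1,1)$ or
$(2,2)$ is resonant. Thus $s=\pm1$, $r=1$, and $ab=\pm1$.

The weight $w(b)=w(s)=1$, $w(a)=-4$ is positive on $(0,j)$, $(1,1)$, $(2,2)$, and
$(1,3)$. So $(2,0)$, $(3,0)$, or $(3,1)$ is resonant; that is, $a^2=1$ or $a$ has
order $3$. If $a^2=1$, then $a,b\in\{1,-1\}$, so that $a=1$, $b=1$, or $a=b$. All
three are excluded. Hence $a$ has order $3$, and by symmetry so has $b$. As
$a\ne b$, we get $ab=1$. \eop

\bigskip
\noindent{\bf Proof of Theorem 1.1, case V.} The characteristic is not $2$ or
$3$, and $a=\zeta r^{-2}b^{-2}$. We have
\[
\begin{array}{c|ccccccc}
l&(2,1)&(2,2)&(2,3)&(2,4)&(3,1)&(3,2)&(3,3)\\ \hline
\rule{0pt}{22pt}Q_l&\dfrac{\zeta}{rb^2}&\dfrac{\zeta}{b}&\zeta rb&\zeta r^2b^4&
\dfrac{\zeta^2}{r^3b^4}&\dfrac{-1}{r^3b^5}&\dfrac{\zeta^2}{rb^2}
\end{array}
\]
In particular, $(2,4)$ is resonant exactly when $rb^2=\pm\zeta$, and $(3,3)$
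exactly when $rb^2\in\{1,-\zeta\}$.

{\it Sufficiency.} If $rb^2\in\{1,-\zeta\}$, apply (A) to $(3,3)$, using
$r^3b^6=1$. If $rb^2=\zeta$ or $\zeta rb=1$, apply Lemma 4.2 with $l=(2,1)$ or
$l=(2,3)$, respectively.

If $b=-\zeta$, then $(2,2)$ is resonant and $arb=-1/r$. Lemma 4.2 applies when
$r\ne1$. The value $r=1$ follows by specialization from a transcendental $r$,
with $b$ and $\zeta$ fixed.

If $b=\zeta^2$ and $r^3=1$, then $(3,1)$ is resonant and (B) applies with $d=3$.
If $b^2=-1$ and $r=1$, then $a=-\zeta$ has order $3$, and (B) applies to $x^3$
with $d=4$.

{\it Necessity.} Assume that $rb^2\notin\{1,\pm\zeta\}$, $b\ne-\zeta$, and
$\zeta rb\ne1$. The degrees which may be resonant are then $(0,j)$, $(1,1)$,
$(1,2)$, $(1,4)$, and the members of
\[
E=\{(2,0),\ (3,0),\ (3,1),\ (3,2)\}.
\]
We specify a weight by the pair $[w(r),w(b)]$. The weight $[-2,1]$ is positive on
$E$, on $(0,j)$, and on $(1,4)$. Hence $r=1$ or $rb=1$.

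Let $r=1$. The weight $[1,-2]$ is positive on $E$ and on $(1,1)$. So one of
$(0,j)$, $(1,2)$, $(1,4)$ is resonant, and $b^3=1$ or $b^4=1$. Since $b^2\ne1$
and $b\ne-\zeta$, we get $b=\zeta^2$ or $b^2=-1$. Both are in the list.

Let $rb=1$, so that $a=\zeta$. The weight $[1,1]$ is positive on $(0,j)$ and
$(1,j)$, so a member of $E$ is resonant. It is not $(2,0)$ or $(3,0)$. If $(3,1)$
is resonant, then $b=\zeta^2$ and $r^3=1$, which is in the list. Otherwise
$(3,2)$ is the only resonant member of $E$, and $b^2=-1$. Then $\rho=r^3b^4=b$
and $b\rho=-1$. Proposition 3.6, with the weight $[1,1]$, shows that no operation
exists. \eop

\bigskip
\noindent{\bf Proof of Theorem 1.1, case VI.} Now $a=-r^{-3}b^{-5}$, and
\[
\begin{array}{c|cccccc}
l&(2,1)&(2,2)&(2,3)&(2,4)&(2,5)&(2,6)\\ \hline
\rule{0pt}{14pt}Q_l&-r^{-2}b^{-5}&-r^{-1}b^{-4}&-b^{-2}&-rb&-r^2b^5&-r^3b^{10}
\end{array}
\]
\[
\begin{array}{c|ccccc}
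l&(3,1)&(3,2)&(3,3)&(3,4)&(3,5)\\ \hline
\rule{0pt}{14pt}Q_l&r^{-5}b^{-10}&-r^{-6}b^{-14}&r^{-3}b^{-8}&-r^{-1}b^{-3}&
r^{-3}b^{-10}
\end{array}
\]

{\it Sufficiency.} If $rb^2=1$, apply (A) to $(3,1)$ with $h=5$. If
$r^3b^{10}=1$, apply (A) to $(3,5)$ with $h=1$. If $rb^3=1$, $rb^4=1$, $b^2=-1$,
or $r^2b^5=-1$, apply Lemma 4.2 with $l=(1,4)$, $(1,5)$, $(2,3)$, or $(2,1)$,
respectively.

If $b$ has order $5$ and $rb=1$, then $(3,1)$ is resonant and (B) applies. If $b$
has order $6$ and $r=1$, then $a=-b$ has order $3$, and (B) applies to $x^3$.

{\it Necessity.} Assume that the first six equalities of case VI all fail. The
degrees which may be resonant are then $(0,j)$, $(1,1)$, $(1,2)$, $(1,6)$,
$(2,4)$, and the members of
\[
E=\{(2,0),\ (3,0),\ (3,1),\ (3,2),\ (3,3),\ (3,4)\}.
\]
Again write weights as $[w(r),w(b)]$. The weight $[-4,1]$ is positive on $E$, on
$(0,j)$, and on $(1,6)$. Hence $r=1$ or $rb=1$. The weight $[3,-2]$ is positive
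on $E$, $(1,1)$, $(1,2)$, and $(2,4)$. So $(1,6)$ or some $(0,j)$ is resonant,
and $b$ has order $d\le6$.

If $d\le3$, then one of $rb^2$, $rb^3$, $rb^4$ equals $1$. If $d=4$, then
$b^2=-1$. If $d=5$ and $r=1$, then $r^3b^{10}=1$. These possibilities have been
excluded. Apart from the two listed in the theorem, only $d=6$, $rb=1$ remains.

In that event $a=b$, and $Q_l=b$ for every $l\in E$. Resonance of a member of $E$
requires $Q_l^2=1$ or $Q_l^3=1$, so none is resonant. The weight $[1,1]$ is then
positive on all resonant degrees, and no operation exists. \eop

\bigskip
\noindent{\bf Proof of Theorem 1.1, case VII.} Put $s=(arb)^{-1}$ and
$\tau=a^2r^2b$. Then $r=s^3$, $ab=s^{-4}$, $\tau=as^2$, and $br=(as)^{-1}$. We
have
\[
\begin{array}{c|cccccccc}
l&(1,1)&(2,2)&(3,3)&(4,1)&(3,2)&(4,2)&(4,3)&(3,4)\\ \hline
\rule{0pt}{14pt}Q_l&s^3&s^2&s&(as)^3&(b^2r)^{-1}&a^5s^8&\tau&\tau^{-1}
\end{array}
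\]
Each of $(4,3)$ and $(3,4)$ is resonant exactly when $\tau^2=1$ or $\tau^3=1$.

{\it Sufficiency.} If $br=1$, then $(4,1)$ is resonant and (A) applies with
$h=3$. If $a^2r=1$, apply Lemma 4.2 with $l=(3,1)$. The cases $ar=1$ and $b^2r=1$
are symmetric. If $\tau^2=1$ or $\tau^3=1$, apply (A) to $(4,3)$, using
$r^4b^6=\tau^{-6}=1$. If $r=ab=1$ and $a^2=-1$, apply (B) to $x^4$.

Finally, let $r^2=-1$ and $ab=1$, with $a$ of order $3$. Then $\zeta=ar^2b^2=-b$
has order $6$, so case V gives an operation of degree $(3,4)$. Since $r^4a^6=1$,
we can apply (A) with the variables exchanged.

{\it Necessity.} Assume that the first six equalities of case VII all fail. The
degrees which may be resonant are then $(j,j)$ with $j\le3$, the members of
\[
E=\{(2,0),\ (3,0),\ (4,0),\ (4,1),\ (4,2)\},
\]
and the members of its mirror image $E'$. The weight $w(a)=w(b)=2$, $w(s)=-1$ is
positive on $E\cup E'$. Hence $s^2=-1$ or $s^3=1$.

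The weight $w_0$ given by $w_0(b)=w_0(s)=1$, $w_0(a)=-5$ is positive on $E'$ and
on the degrees $(j,j)$. So a member of $E$ is resonant, and
\begin{equation}\label{alt}
a^3=1,\quad a^4=1,\quad (as)^3=1,\quad\text{or}\quad a^5s^8=-1.
\end{equation}
By symmetry, (\ref{alt}) also holds with $b$ in place of $a$.

Let $s^2=-1$. Then $ab=1$ and $r^2=-1$. The inequalities $\tau^2\ne1$, $ar\ne1$,
and $br\ne1$ give $a^4\ne1$. If $a^5\ne-1$, then (\ref{alt}) for $a$ gives
$a^3\in\{1,s\}$, and (\ref{alt}) for $b$ gives $a^3\in\{1,-s\}$. So either $a$
has order $3$, which is in the list, or $a^5=-1$.

Let $s^3=1$. Then $r=1$ and $ab=s^{-1}$. Moreover, $a^2\ne1$, $b^2\ne1$, and
$a^3=b^{-3}=\tau^3\ne1$. Now (\ref{alt}) says that $a^2=-1$ or $a^5=-s$, and
likewise for $b$. The two alternatives give $a^{30}=-1$ and $a^{30}=1$,
respectively. Since $(ab)^{30}=1$, the same alternative holds for $a$ and for
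$b$. If $a^2=b^2=-1$, then $(ab)^2=(ab)^3=1$, so $ab=1$, which is in the list. If
$a^5=b^5=-s$, then $s^{-5}=s^2$, whence $s=1$, $ab=1$, and $a^5=-1$.

We are left with $ab=1$, $s^4=1$, and $a^5=-1$. Here $a\ne-1$, because
$\tau^2\ne1$, so $a$ has order $10$. The first three equalities in (\ref{alt})
fail, and $(4,2)$ is the only resonant member of $E$. We have $\rho=r^4b^4=b^4$
and $b\rho=-1$. Proposition 3.6, with the weight $w_0$, shows that no operation
exists. This completes the proof of Theorem 1.1. \eop

\head{REFERENCES}

\begin{enumerate}
\item V. K. Kharchenko, An algebra of skew primitive elements,
arXiv:math/0006077.
\item V. K. Kharchenko, An existence condition for multilinear quantum
operations, J. Algebra 217 (1999), 188--228.
\item V. K. Kharchenko, Multilinear Lie quantum operations, Zap. Nauchn. Sem.
POMI 272 (2000), 321--340.
\item C. Fr\o nsdal and A. Galindo, The ideals of free differential algebras,
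J. Algebra 222 (1999), 708--746.
\item I. Heckenberger and Y. Zheng, A characterization of Nichols algebras of
diagonal type which are free algebras, arXiv:1806.05903.
\item J. S. Ellenberg, T. Tran, and C. Westerland, Fox--Neuwirth--Fuks cells,
quantum shuffle algebras, and Malle's conjecture for function fields,
arXiv:1701.04541.
\item M. Kapranov and V. Schechtman, Shuffle algebras and perverse sheaves, Pure
Appl. Math. Q. 16 (2020), 573--657.
\item K. Aomoto, On vanishing of cohomology attached to certain many valued
meromorphic functions, J. Math. Soc. Japan 27 (1975), 248--255.
\item D. Cohen, A. Dimca, and P. Orlik, Nonresonance conditions for
arrangements, arXiv:math/0210409.
\item B. Xie, Combinatorial nonresonance theorems for hyperplane arrangement
complements, arXiv:2605.01408.
\item P. Lambrechts and I. Voli\'c, Formality of the little $N$-disks operad,
Mem. Amer. Math. Soc. 230 (2014).
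\item T. Kimura, J. Stasheff, and A. A. Voronov, On operad structures of moduli
spaces and string theory, Comm. Math. Phys. 171 (1995), 1--25.
\item P. Orlik and H. Terao, The number of critical points of a product of
powers of linear functions, Invent. Math. 120 (1995), 1--14.
\item C. Conley, Isolated Invariant Sets and the Morse Index, CBMS Regional
Conference Series in Mathematics 38, Amer. Math. Soc., 1978.
\end{enumerate}

\end{document}
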